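\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\ee}{\mathbf e}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}

\title[Effective finite generation without classification]{Effective finite generation on threefolds without Mori's classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cascini and Zhang on the degree of the generators of adjoint rings on threefolds, which avoids Mori's classification of terminal singularities.
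\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the proof of effective finite generation for adjoint rings on smooth threefolds.

The canonical ring of a projective Kawamata log terminal pair is finitely generated \cite{BCHM10}. By Koll\'ar's work \cite{Kollar93}, the main obstacle to making this effective, when the boundary or the adjoint divisor is big, is the Cartier index of a minimal model. In dimension three, Cascini and Zhang \cite{CZ14} bounded this index in terms of the Picard number. They follow the depth of Chen and Hacon \cite{CH11} through each flip and divisorial contraction, and they compare it with the index by means of Mori's classification of terminal singularities \cite{Mori85} and Hayakawa's lists of weighted blow-ups \cite{Hayakawa}.

We prove their main result \cite[Theorem 1.1]{CZ14} without any of these tools, in the following form:

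\begin{theorem}\label{t_main}
Let $X$ be a smooth projective threefold and let $B$ be a nef $\Q$-divisor such that $(X,B)$ is Kawamata log terminal. Suppose that one of $B$ and $K_X+B$ is big, and that $aB$ is Cartier for a positive integer $a$. Put $q=1200\cdot(4\rho(X)-2)!$.

Then $R(X,qa(K_X+B))$ is generated in degree $4$, and so also in degree $5$.
\end{theorem}

In particular, we recover \cite[Corollary 1.2]{CZ14}:

\begin{corollary}\label{c_main}
If $X$ is a smooth projective threefold of general type and $q$ is as above, then the base locus of $|12qK_X|$ is the stable base locus of $K_X$.
\end{corollary}

The proof rests on two inequalities. Let $Y$ be any log terminal model of $(X,B)$ and let $d(Y)$ be the number of exceptional divisors over $Y$ with discrepancy less than one. If $r$ is the Cartier index of a Weil divisor at a point of $Y$, then
$$r\le 4d(Y)+2\qquad\text{and}\qquad d(Y)\le\rho(X)-1.$$

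The second inequality follows from the negativity lemma. The bound $d(Y)\le\rho(X)$ for the outcome of a $K_X$-minimal model program already appears in the proof of \cite[Lemma 3.1]{CZ14}, where it is used to count singular points.

The first inequality is known, with a better constant. Extending work of Kawamata \cite{Kawamata93}, Shokurov showed that all the numbers $1/r,\dots,(r-1)/r$ occur as discrepancies over a terminal threefold point of index $r$, and deduced a bound on the index \cite[\S 3, Corollary 3.4]{Shokurov96}. Han, Liu and Zhuang \cite[\S 2]{HLZ25} use this to bound indices along threefold minimal model programs. Together with \cite[Lemma 5.1]{Kawamata88}, which passes from $K_Y$ to other Weil divisors, Shokurov's result gives the shortest route to Theorem \ref{t_main} that we know how to assemble from the literature. That route still depends on Mori's classification, and so on the terminal lemma and on a long analysis of cases.

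Our contribution is a direct proof of the first inequality. The only structure theorem it needs is Reid's, that a Gorenstein terminal threefold singularity is a hypersurface double point. We write a point of $Y$ as the quotient of a double point by a group of order $r$, and we make a monomial substitution in the equation. For $0<j<r/2$, this produces a divisor of discrepancy $j/r$, $1-j/r$ or $2j/r$. For the purpose of counting, it does not matter which of the three we get. Thus we never need to know which equations and which group actions occur.

Several of the ingredients are borrowed. The two normal forms of the equation, and the comparison of a group element with its inverse, are the opening steps of the classification as presented in \cite[\S\S 6--7]{Reid87}. The weights in Case (A) below are of the kind used by Kawamata and Shokurov at points of type $cA/r$. Substitutions with fractional exponents are standard in the study of arcs on quotients \cite{DL02,NS20}.

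Section \ref{s_pr} states the results that we quote and derives the normal forms. Section \ref{s_bound} proves the two inequalities. Section \ref{s_fg} deduces Theorem \ref{t_main} from Koll\'ar's theorem and a Koszul complex. This last step follows \cite{CZ14}, except that no canonical bundle formula is needed. We have not tried to optimise $q$, and the classification does give smaller bounds on the index (cf. \cite[Proposition 3.3]{CZ14}).

\section{Preliminary results}\label{s_pr}

\subsection{Notation}
All varieties are complex, and our terminology is that of \cite{KM98}. We write $a(F,Y)$ for the discrepancy of a prime divisor $F$ over $Y$. Shokurov's \emph{difficulty} of a terminal variety $Y$ is
$$d(Y)=\#\{F\mid F \text{ is exceptional over } Y \text{ and } a(F,Y)<1\}.$$
For a Cartier divisor $D$ on $X$, we put $R(X,D)=\bigoplus_{k\ge0}H^0(X,kD)$. This ring is \emph{generated in degree} $m$ if its elements of degree at most $m$ generate it. We write $\ee(x)=\exp(2\pi\sqrt{-1}\,x)$.

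Let $(X,B)$ be a projective Kawamata log terminal pair. Let $\varphi\colon X\dashrightarrow Y$ be a birational map to a normal $\Q$-factorial projective variety, such that $\varphi^{-1}$ contracts no divisor, and put $B_Y=\varphi_*B$. The map $\varphi$ is a \emph{log terminal model} of $(X,B)$ if $K_Y+B_Y$ is nef and, on any common resolution $\alpha\colon W\to X$, $\beta\colon W\to Y$, we have
\begin{equation}\label{e_model}
\alpha^*(K_X+B)=\beta^*(K_Y+B_Y)+E,
\end{equation}
where $E$ is effective and $\beta$-exceptional, and its support contains the strict transform of every divisor contracted by $\varphi$. In this case $(Y,B_Y)$ is Kawamata log terminal, and
$$R(X,k(K_X+B))\simeq R(Y,k(K_Y+B_Y))$$
for every positive integer $k$ such that both divisors are Cartier.

The \emph{negativity lemma} \cite[Lemma 3.39]{KM98} implies that a divisor $N$ on $W$ which is $\beta$-exceptional and $\beta$-nef satisfies $N\le 0$.

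\subsection{Minimal models and base point freeness}
We use the following general results.

\begin{theorem}[{\cite[Theorem 1.2]{BCHM10}}]\label{t_bchm}
A projective Kawamata log terminal pair $(X,B)$ has a log terminal model if $K_X+B$ is big, or if $B$ is big and $K_X+B$ is pseudo-effective.
\end{theorem}

\begin{theorem}\label{t_kollar}
Let $(Y,\Delta)$ be a projective Kawamata log terminal pair of dimension $n$, let $M$ be a nef Cartier divisor, and let $k$ be a positive integer such that $kM-(K_Y+\Delta)$ is nef and big.

Then $H^i(Y,kM)=0$ for all $i>0$, and $|2(n+2)!\,(k+n)M|$ is base point free.
\end{theorem}

The first assertion is Kawamata--Viehweg vanishing \cite[Theorem 2.70]{KM98} and the second is \cite[Theorem 1.1]{Kollar93}.

\subsection{Terminal points as quotients of double points}
Terminal threefold singularities are isolated \cite[Corollary 5.18]{KM98}. Reid \cite{Reid83} proved that those of index one are compound Du Val points; see also \cite[Corollary 5.38]{KM98}. We need only the following part of his result.

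\begin{theorem}\label{t_reid}
A terminal threefold germ with Cartier canonical divisor is either smooth or a hypersurface singularity of multiplicity two.
\end{theorem}

\begin{lemma}\label{l_form}
Let $p$ be a point of a terminal threefold $Y$ and let $D$ be a $\Q$-Cartier Weil divisor on $Y$.

Then there is an isomorphism of analytic germs $(Y,p)\simeq(V,0)/G$, where $G$ is a finite group of diagonal matrices acting freely on $V\setminus\{0\}$, the divisor $|G|\cdot D$ is Cartier at $p$, and $V\subset\C^4$ is a normal hypersurface with a semi-invariant equation of one of the forms
$$\mathrm{(A)}\quad x_1x_2-f(x_3,x_4)=0,\qquad\qquad \mathrm{(B)}\quad x_4^2-f(x_1,x_2,x_3)=0.$$
\end{lemma}

\begin{proof}
Near $p$, the index one covers of $K_Y$ and of $D$ are cyclic and \'etale away from $p$. Let $(V,0)$ be the germ of their normalised fibre product at a point over $p$, and let $G$ be the stabiliser of this point in the product of the two cyclic groups. Then $G$ is abelian, it acts freely on $V\setminus\{0\}$, and the quotient is $(Y,p)$. Both $K_V$ and the pull-back of $D$ are Cartier. Taking the norm of a local equation, we see that $|G|\cdot D$ is Cartier at $p$. Moreover $V$ is terminal by \cite[Proposition 5.20]{KM98}.

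If $V$ is smooth, choose semi-invariant coordinates $x_1,x_2,x_4$ and put $x_3=x_1x_2$. This gives (A). Otherwise, by Theorem \ref{t_reid}, four semi-invariant generators of the maximal ideal embed $V$ in $\C^4$, with a semi-invariant equation $\phi$ of multiplicity two. We apply the usual proof of the splitting lemma. Each change of coordinates below preserves semi-invariance, because implicit functions are unique and semi-invariant units are invariant.

Suppose that $\phi$ contains the square of a coordinate, say $x_4^2$. Solve $\partial\phi/\partial x_4=0$ for $x_4$ and subtract the solution from $x_4$. Then $\phi=Px_4^2-f(x_1,x_2,x_3)$ with $P$ a unit. Replacing $x_4$ by $\sqrt P\,x_4$ gives (B).

If there is no such square, we may assume that $\phi$ contains $x_1x_2$. Solve $\partial\phi/\partial x_1=\partial\phi/\partial x_2=0$ for $x_1,x_2$ and subtract the solutions from $x_1,x_2$. Grouping monomials, we get
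$$\phi=Px_1^2+Qx_1x_2+Sx_2^2-f(x_3,x_4),$$
where $P(0)=S(0)=0\ne Q(0)$, and $Q$ and $PS$ are invariant. Let $\lambda$ be the invariant unit with $\lambda^2-Q\lambda+PS=0$. The first three terms factor as $(x_1+\lambda^{-1}Sx_2)(Px_1+\lambda x_2)$. Taking the two factors as coordinates gives (A).
\end{proof}

\section{Bounding the Cartier index}\label{s_bound}

In this section we bound the index by the difficulty, and then the difficulty by the Picard number.

Let $(Y,p)\simeq (V,0)/G$ be as in Lemma \ref{l_form} and put $r=|G|$. The canonical sheaf of $V$ is generated by the Poincar\'e residue
$$\omega=\frac{dx_1\wedge dx_3\wedge dx_4}{x_1}\ \text{ in case (A)},\qquad
\omega=\frac{dx_1\wedge dx_2\wedge dx_3}{x_4}\ \text{ in case (B)}.$$
We have $g^*\omega=\chi(g)\omega$ for a character $\chi$ of $G$, so $\omega^{\otimes r}$ descends to a local generator of $\cO_Y(rK_Y)$. We regard $\omega$ as a multivalued form on $Y$, defined up to a root of unity. Let $\Sigma\subset(0,1)$ be the set of discrepancies less than one of exceptional divisors over $p$. Clearly $\#\Sigma\le d(Y)$.

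We begin with a way to recognise elements of $\Sigma$:

\begin{lemma}\label{l_test}
Let $U$ be a small neighbourhood of a point of $\{t=0\}$ in $\C^3$, with coordinates $t,u,v$. Let $h\colon U\to Y$ be a holomorphic map such that $h^{-1}(p)=\{t=0\}$ and, for some $c\in\Q$,
$$h^*\omega=(\text{unit})\cdot t^{c}\,dt\wedge du\wedge dv.$$

Then $c>0$, and if $c<1$ then $c\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\pi\colon W\to Y$ be a projective resolution which is an isomorphism over a punctured neighbourhood of $p$, and such that $\pi^{-1}(p)$ is a simple normal crossing divisor. The meromorphic map $\pi^{-1}\circ h$ is holomorphic outside a set of codimension two, hence near a general point $o$ of $\{t=0\}$. Choose coordinates $z_1,z_2,z_3$ centred at the image of $o$ such that $\pi^{-1}(p)=\{z_1\cdots z_k=0\}$, where $1\le k\le3$. If $a_i>0$ is the discrepancy of $\{z_i=0\}$, then
$$\pi^*\omega=(\text{unit})\cdot z_1^{1+a_1}\cdots z_k^{1+a_k}\cdot\frac{dz_1\wedge dz_2\wedge dz_3}{z_1\cdots z_k}.$$
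For $i\le k$, the pull-back of $z_i$ vanishes at $o$ and has no zero outside $\{t=0\}$. It is therefore a unit times $t^{s_i}$, for an integer $s_i\ge1$. Thus $dz_i/z_i$ pulls back to $s_i\,dt/t$ plus a holomorphic form, and the last factor above acquires at most a simple pole along $\{t=0\}$. Comparing orders, we obtain
$$1+c=\sum_{i=1}^k s_i(1+a_i)+n$$
for an integer $n\ge0$. Hence $c>0$. If $c<1$, then $k=s_1=1$ and $n=0$, so that $c=a_1$.
\end{proof}

\begin{proposition}\label{p_index}
Let $Y$ be a terminal threefold and let $D$ be a $\Q$-Cartier Weil divisor on $Y$.

Then the Cartier index of $D$ at any point $p\in Y$ is at most $4d(Y)+2$.
\end{proposition}

\begin{proof}
With the notation above, it suffices to show that $r\le4\,\#\Sigma+2$. Fix $g\in G\setminus\{1\}$ and write
$$g=\diag(\ee(w_1),\dots,\ee(w_4)),\qquad 0<w_i\le1.$$
We give $x_i$ the weight $w_i$. A prime will denote the corresponding quantity for $g^{-1}$. Thus $w_i+w_i'=1$, unless $w_i=w_i'=1$. The subspace fixed by $g$ meets the hypersurface $V$ only at the origin, so:
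\begin{itemize}
\item[$(*)$] at most one $w_i$ equals $1$, and if $w_i=1$ then the equation of $V$ contains a pure power of $x_i$.
\end{itemize}

We will use multivalued maps $U\setminus\{t=0\}\to V$ in which $x_1$ is a power of $t$ and each $x_i$ is $t^{\gamma_i}$ times a holomorphic function on $U$. Here $\gamma_i>0$ and $\gamma_i\equiv mw_i \pmod\Z$, for an integer $m$ independent of $i$. A loop around $t=0$ changes such a map by $g^m$. It therefore induces a single-valued map to $Y$, which extends to a holomorphic map $h\colon U\to Y$ with $h^{-1}(p)=\{t=0\}$.

\medskip
\noindent\emph{Case} (A). We claim that $\chi(g)=\ee(c)$ with $0<c<1$, and that $c$ or $1-c$ belongs to $\Sigma$.

By $(*)$ we have $w_1,w_2<1$, so $w_1+w_2+w_1'+w_2'=2$. The claim is symmetric in $g$ and $g^{-1}$, so we may assume that $w_1+w_2\le1$. The weight of a monomial of $f$ is positive and congruent to $w_1+w_2$ modulo $\Z$. Hence it lies in $w_1+w_2+\Z_{\ge0}$. Put
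$$x_1=t^{w_1},\qquad x_3=t^{w_3}u,\qquad x_4=t^{w_4}v,\qquad x_2=f(x_3,x_4)/x_1.$$
Then $x_2$ is $t^{w_2}$ times a holomorphic function. We obtain a map $h$ as above, with $m=1$, and
$$h^*\omega=w_1t^{c}\,dt\wedge du\wedge dv,\qquad\text{where } c=w_3+w_4-1.$$
We have $\chi(g)=\ee(c)$, and $c<1$ by $(*)$. Lemma \ref{l_test} gives $c\in\Sigma$, which proves the claim.

\medskip
\noindent\emph{Case} (B). We claim that $\chi(g)=\ee(c)$ with $0<c<1$, and that if $c<1/2$ then $c$ or $2c$ belongs to $\Sigma$.

Since $V$ is normal, $f\neq 0$. Let $\nu>0$ be the least weight of a monomial of $f$. All the monomials of $f$ have weight congruent to $2w_4$ modulo $\Z$. So exactly one of $\nu/2$ and $(\nu-1)/2$ is congruent to $w_4$. Call it $b$, and put $m=1$ in the first case and $m=2$ in the second. Then $m\nu/2\equiv mw_4\pmod\Z$, and
$$\chi(g)=\ee(c),\qquad\text{where } c=w_1+w_2+w_3-b-1.$$
Put
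$$x_1=t^{mw_1},\qquad x_2=t^{mw_2}u,\qquad x_3=t^{mw_3}v.$$
Then $f=t^{m\nu}\psi(t,u,v)$, where $\psi$ is holomorphic near $\{t=0\}$ and $\psi(0,u,v)$ is a non-zero polynomial. Near a point of $\{t=0\}$ where $\psi\ne0$, put $x_4=t^{m\nu/2}\sqrt\psi$. We obtain a map $h$ as above, and $h^*\omega$ is a unit times $t^{mc}\,dt\wedge du\wedge dv$, because
$$m(w_1+w_2+w_3-\nu/2)-1=mc$$
for both values of $m$. By Lemma \ref{l_test}, we have $c>0$, and $mc\in\Sigma$ if $c<1/2$.

It remains to check that $c<1$. Let $\delta\in\{0,1\}$ be the number of indices $i\le3$ with $w_i=1$. Then
$$c+c'=1+\delta-(b+b').$$
The sum $b+b'$ is an integer, as it is congruent to $w_4+w_4'$. It is non-negative, since $b,b'>-1/2$. Suppose that $\delta=1$. By $(*)$, $f$ contains a monomial fixed by $g$, so $\nu$ and $\nu'$ are positive integers and $b,b'\ge0$. Also $w_4\ne1$ by $(*)$, so $b\ne0$. Thus $b+b'\ge\delta$ in all cases, and $c+c'\le1$. Since $c'>0$ by the previous paragraph applied to $g^{-1}$, we get $c<1$.

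\medskip
In both cases $\chi(g)\ne1$ for every $g\ne1$, so $\chi$ maps $G$ isomorphically onto the group of $r$-th roots of unity. For each integer $j$ with $0<j<r/2$, apply the claims to the element $g$ with $\chi(g)=\ee(j/r)$. We find that $\Sigma$ contains $j/r$ or $1-j/r$ in case (A), and $j/r$ or $2j/r$ in case (B). There are at least $r/2-1$ such integers $j$, and each element of $\Sigma$ arises from at most two of them. Therefore $r/2-1\le2\,\#\Sigma$.
\end{proof}

The next example shows that the value $m=2$ does occur.

\begin{example}
Let $V=\{x_4^2=x_1^3+x_2^3+x_3^3\}$ and let $G$ be generated by the element with weights $(2/3,1/3,1/3,1)$. The quotient is a terminal point of type $cD/3$. For this element $\nu=1$, $b=0$, $m=2$ and $c=1/3$. The substitution gives a divisor of discrepancy $2/3$.
\end{example}

We turn to the difficulty. We treat the nef divisor $B$ as one treats the nef part of a generalised pair (cf. \cite{BZ16}). In this way there is no need to choose a particular minimal model program, or to look at its steps.

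\begin{proposition}\label{p_difficulty}
Let $(X,B)$ be a Kawamata log terminal pair, with $X$ a smooth projective threefold and $B$ nef. Let $\varphi\colon X\dashrightarrow Y$ be a log terminal model of $(X,B)$.

Then $Y$ is terminal and $d(Y)\le\rho(X)-1$.
\end{proposition}

\begin{proof}
Let $F$ be an exceptional prime divisor over $Y$, and choose the resolution $W$ in \eqref{e_model} so that $F$ is a divisor on $W$. The divisor $N=\alpha^*B-\beta^*B_Y$ is $\beta$-exceptional and $\beta$-nef, so $N\le0$ by the negativity lemma. Hence $\alpha^*K_X-\beta^*K_Y=E-N\ge E$, and
$$a(F,Y)\ge a(F,X)+\mult_FE.$$
If $F$ is exceptional over the smooth variety $X$, this gives $a(F,Y)\ge1$. Otherwise $F$ is one of the prime divisors $F_1,\dots,F_k\subset X$ contracted by $\varphi$, and $a(F,Y)\ge\mult_FE>0$. Thus $Y$ is terminal and $d(Y)\le k$.

Suppose that a linear combination $\Gamma$ of $F_1,\dots,F_k$ is nef. Then $\alpha^*\Gamma$ is nef and $\beta$-exceptional, so $\Gamma\le0$ by the negativity lemma. Since $\Gamma\cdot A^2\ge0$ for an ample divisor $A$, we get $\Gamma=0$. It follows that the classes of $F_1,\dots,F_k$ in $N^1(X)$ are linearly independent, and that their span contains no ample class. Hence $k\le\rho(X)-1$.
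\end{proof}

\section{Effective finite generation}\label{s_fg}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{t_main}]
If $K_X+B$ is not pseudo-effective, the ring is $\C$ and there is nothing to prove. Otherwise Theorem \ref{t_bchm} gives a log terminal model $X\dashrightarrow Y$. By Propositions \ref{p_difficulty} and \ref{p_index}, the Weil divisor $a(K_Y+B_Y)$ has Cartier index at most $4\rho(X)-2$ at every point. So, with $s=(4\rho(X)-2)!$, the nef divisor
$$M=sa(K_Y+B_Y)$$
is Cartier.

There is a Kawamata log terminal pair $(Y,\Delta)$ such that $kM-(K_Y+\Delta)$ is nef and big for all $k\ge2$. Indeed, if $K_X+B$ is big, we take $\Delta=B_Y$. If $B$ is big, then so is $B_Y$, and we write $B_Y\sim_\Q A+C$ with $A$ ample and $C\ge0$. We then take $\Delta=(1-\varepsilon)B_Y+\varepsilon C$ for a small rational $\varepsilon>0$, so that
$$kM-(K_Y+\Delta)\sim_\Q(ksa-1)(K_Y+B_Y)+\varepsilon A$$
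is ample.

Put $L=1200M=qa(K_Y+B_Y)$, and note that $1200=2\cdot5!\cdot(2+3)$. By Theorem \ref{t_kollar}, the system $|L|$ is base point free and $H^i(Y,kL)=0$ for all $i,k\ge1$. Let $H=H^0(Y,L)$. Since $|L|$ is base point free, the Koszul complex
$$\cdots\to\wedge^2H\otimes\cO_Y((k-1)L)\to H\otimes\cO_Y(kL)\to\cO_Y((k+1)L)\to0$$
is exact. If $k\ge4$, then
$$H^i\bigl(Y,\wedge^{i+1}H\otimes\cO_Y((k-i)L)\bigr)=0\qquad\text{for all }i\ge1,$$
by the vanishing above for $i\le3$, and because $\dim Y=3$ for $i>3$. Splitting the complex into short exact sequences, as in the proof of Mumford's regularity theorem \cite[\S 1.8]{Lazarsfeld04}, we conclude that
$$H^0(Y,L)\otimes H^0(Y,kL)\to H^0(Y,(k+1)L)$$
is surjective for all $k\ge4$. Hence $R(X,qa(K_X+B))\simeq R(Y,L)$ is generated in degree $4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c_main}]
Apply Theorem \ref{t_main} with $B=0$ and $a=1$. If $x$ is not in the stable base locus of $K_X$, then some generator of $R(X,qK_X)$ of degree $k\in\{1,2,3,4\}$ does not vanish at $x$. Its $(12/k)$-th power shows that $x$ is not a base point of $|12qK_X|$. The other inclusion holds by definition.
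\end{proof}

\end{document}
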